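\documentclass[12pt,oneside]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newcommand{\bproof}{{\par\medskip\noindent \bf Proof. }}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex}

\title{\bf\large SYMMETRIC TACTICAL DECOMPOSITIONS OF ${\rm PG}(n,q)$, $n\geqslant 3$,
AND THE CONJECTURE OF CAMERON AND LIEBLER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\section{Introduction}

A {\it tactical decomposition} of $PG(n,q)$ is a partition of the points together with a
partition of the lines such that, for every point class $S$ and every line class ${\cal L}$,
all lines of ${\cal L}$ contain the same number of points of $S$, and all points of $S$ lie on
the same number of lines of ${\cal L}$. The orbits of a collineation group form such a
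decomposition. There are never fewer line classes than point classes \cite{Block}, and the
decomposition is {\it symmetric} if the two numbers are equal. We assume throughout that
$n\geqslant 3$.

Let $P$ be a point and $H$ a hyperplane. Each of the following is the point partition of a
symmetric tactical decomposition, where $X$ stands for the set of all remaining points:
\smallskip

(I) the single class $X$,
\smallskip

(II) the two classes $\{P\}$ and $X$,
\smallskip

(III) the two classes $H$ and $X$,
\smallskip

(IV) the three classes $\{P\}$, $H$ and $X$, where $P\notin H$.
\smallskip

\noindent We call these partitions and decompositions {\it trivial}, and $X$ their {\it main class}.
The study of Cameron -- Liebler line classes began with the following conjecture, posed by Cameron
and Liebler \cite{CL} in 1982.
\smallskip

\noindent {\it If a symmetric tactical decomposition of $PG(n,q)$ has more than one point class,
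then either some point class is a single point, or there are exactly two point classes and one of
them is a hyperplane.}
\smallskip

Cameron and Liebler reduced the conjecture to $n=3$, and proved it when $q^2+q+1$ is a prime and for
a few small $q$. Bamberg and Penttila \cite{BP} solved the corresponding problem for orbits of groups,
using the classification of finite simple groups. The line classes of a symmetric tactical
decomposition are Cameron -- Liebler line classes, so one may try to classify the latter.
They are known to be trivial when $n\geqslant 4$ and $q\leqslant 5$ (see Drudge \cite{DrudgeThesis},
Gavrilyuk and Mogilnykh \cite{GM}, Filmus and Ihringer \cite{FI}), and when $n$ is large in terms
of $q$ (Ihringer \cite{Ihringer}). In $PG(3,q)$, however, non-trivial line classes exist for all
odd $q$ \cite{BD} and for all $q>2$ with $q\equiv 2\pmod 3$ \cite{FMRXZ}, and no general classification is known.
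De Beule, Demeyer, Metsch and Rodgers \cite{DDMR} showed that there are also non-trivial symmetric tactical
decompositions of $PG(3,q)$ when $q$ is a power of $9$ (see also Feng, Momihara and Xiang \cite{FMX}).
These have four point classes, one of which is a single point.

In this paper, we prove that {\it if $q$ is not an odd square, then every symmetric tactical
decomposition of $PG(n,q)$, $n\geqslant 3$, is trivial}. Thus the conjecture of Cameron and Liebler
holds in every dimension for all even $q$ and for all non-square $q$. This follows from a
structure theorem valid for every $q$: a non-trivial symmetric tactical decomposition arises from a
trivial one by splitting the main class in two, and the sizes of the intersections of the two parts
with lines are determined. In particular, there are at most four point classes. We show that
four classes occur whenever $q$ is an even power of a prime $p\equiv 3\pmod 4$.
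For odd squares $q$ we do not settle the conjecture. We show that it is equivalent to
the non-existence of two-intersection sets with two specified sets of parameters, one in $PG(3,q)$ and one in
$AG(3,q)$. The existence problem for these sets goes back to Tallini Scafati \cite{TS1,TS2}.

Our proof works with the functions that are constant on the point classes. The points, the lines
and the planes define three associative products on this space of functions, and these products are
linearly dependent. This forces a quadratic relation between the numbers of points that a subspace
shares with any two classes, a relation in which the other classes do not appear.

In Section 2 we describe symmetric tactical decompositions in terms of their point partitions and derive the
quadratic relation. Section 3 contains the structure theorem. In Section 4 we determine the parameters
and deduce the results on the conjecture. Section 5 gives the examples for odd squares.

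\section{Properties of symmetric tactical decompositions}

Let $q=p^h$ with $p$ prime. Put $\theta_k:=q^k+\ldots+q+1$ and $\theta_{-1}:=0$. Dimensions are
projective, and a subspace is identified with its set of points.

Let ${\cal P}=\{S_1,\ldots,S_m\}$ be a partition of the points of $PG(n,q)$ into non-empty classes.
For a subspace $U$, set $t_i(U):=|U\cap S_i|$, and call $(t_1(U),\ldots,t_m(U))$ the {\it type} of $U$.
Let ${\cal A}$ be the $m$-dimensional space of real functions on the points that are constant on every
class. It is closed under the pointwise product $uv$, and the characteristic functions
$\chi_1,\ldots,\chi_m$ of the classes form a basis. For $u\in{\cal A}$ we write
$$u(U):=\sum_{Q\in U}u(Q),$$
so that $\chi_i(U)=t_i(U)$. Two subspaces have the same type if and only if they define the same
functional $u\mapsto u(U)$ on ${\cal A}$.

Let $0\leqslant k\leqslant n-1$, and let $N$ be the incidence matrix of points and $k$-subspaces.
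Then $NN^{\top}=aI+bJ$ with $a>0$ and $b\geqslant 0$, so $NN^{\top}$ is non-singular. Hence no non-zero
$u\in{\cal A}$ satisfies $u(U)=0$ for all $k$-subspaces $U$. In other words, {\it the types of the
$k$-subspaces span ${\mathbb R}^m$}, and so there are at least $m$ of them.

The equivalence of (1) and (2) below is due to Cameron and Liebler \cite{CL}.

\begin{lemma}\label{Equivalent}
The following conditions on ${\cal P}$ are equivalent.

\quad $(1)$ ${\cal P}$ is the point partition of a symmetric tactical decomposition.

\quad $(2)$ The lines have exactly $m$ types.

\quad $(3)$ For some $k$ with $1\leqslant k\leqslant n-2$, the $k$-subspaces have exactly $m$ types.

\quad $(4)$ There is a commutative bilinear product $*$ on ${\cal A}$ such that
\begin{equation}\label{Product}
u(U)\,v(U)=\bigl(uv+\theta_{k-1}\,u*v\bigr)(U)
\end{equation}
for all $u,v\in{\cal A}$, all $k$ with $0\leqslant k\leqslant n$, and all $k$-subspaces $U$.
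\smallskip

\noindent If these conditions hold, then the line classes are the sets of lines of a given type. Moreover, for
every $k$ with $0\leqslant k\leqslant n-1$, the product $uv+\theta_{k-1}\,u*v$ is associative and the
$k$-subspaces have exactly $m$ types.
\end{lemma}
\bproof Suppose (1) holds. Lines in the same class have the same type, and there are at least $m$ types.
This gives (2) and the description of the line classes.

Suppose (2) holds. The types of lines form a basis of ${\mathbb R}^m$, so the characteristic function of
the set of lines of a given type has the form $l\mapsto w(l)$ with $w\in{\cal A}$. The number of these
lines through a point $Q$ is $(\theta_{n-1}-1)w(Q)+\sum_R w(R)$, where $R$ runs over all points. This depends only
on the class of $Q$, so (1) holds. Also (3) holds, with $k=1$.

Suppose (3) holds. For $u,v\in{\cal A}$, put
$$B(U):=u(U)v(U)-(uv)(U)=\sum_{Q,R\in U,\ Q\ne R}u(Q)v(R).$$
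The types of the $k$-subspaces form a basis of ${\mathbb R}^m$, and $B(U)$ depends only on the type of $U$.
So there is a unique element $u*v\in{\cal A}$ with $B(U)=\theta_{k-1}(u*v)(U)$ for all $k$-subspaces $U$.
By uniqueness, $*$ is bilinear and commutative. For a subspace $U$ of any dimension $j$ we have
\begin{equation}\label{Sum}
B(U)-\theta_{j-1}(u*v)(U)=\sum_{l\subseteq U}\bigl(B(l)-(u*v)(l)\bigr),
\end{equation}
since two points lie on one line and each point of $U$ lies on $\theta_{j-1}$ lines of $U$.
Thus the function $B(l)-(u*v)(l)$ has sum zero over the lines of every $k$-subspace. It follows that this function
is zero. This is obvious for $k=1$, which is the only case needed for our theorems. In general it follows from
Kantor's theorem \cite{Kantor} that, for $1\leqslant k\leqslant n-2$, the incidence matrix of lines
and $k$-subspaces has real rank equal to the number of lines. Now (\ref{Sum}) gives (4).

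Finally, suppose (4) holds, and let $0\leqslant k\leqslant n-1$. Give ${\cal A}$ the product
$uv+\theta_{k-1}\,u*v$. By (\ref{Product}), the injective map $u\mapsto(u(U))_U$ is a homomorphism into the
algebra of real functions on the $k$-subspaces. Hence this product is associative. Distinct types of
$k$-subspaces give distinct non-zero homomorphisms ${\cal A}\to{\mathbb R}$, and such homomorphisms are
linearly independent. So there are exactly $m$ types. For $k=1$ this is (2).\wbull
\medskip

We call ${\cal P}$ {\it symmetric} if it satisfies the conditions of Lemma \ref{Equivalent}.
The next lemma is the new necessary condition on which the paper rests.

\begin{lemma}\label{Key}
If ${\cal P}$ is symmetric, then there are real numbers $a_{ij}$, $i\ne j$, such that
\begin{equation}\label{Quadratic}
t_i(U)\,t_j(U)=\theta_{k-1}\bigl(a_{ij}\,t_i(U)+a_{ji}\,t_j(U)\bigr)
\end{equation}
for all $i\ne j$ and every $k$-subspace $U$, $0\leqslant k\leqslant n$.
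\end{lemma}
\bproof For real $\lambda$, put $u\circ_\lambda v:=uv+\lambda\,u*v$. For fixed $u,v,w\in{\cal A}$, the expression
$$(u\circ_\lambda v)\circ_\lambda w-u\circ_\lambda(v\circ_\lambda w)$$
is a polynomial in $\lambda$ of degree at most 2. Since $n\geqslant 3$, we may apply Lemma \ref{Equivalent}
with $k=0,1,2$, and we see that this polynomial vanishes for $\lambda=0,1,q+1$. So it is zero.
Its linear term gives
\begin{equation}\label{Cocycle}
(uv)*w+(u*v)w=u*(vw)+u(v*w).
\end{equation}
Let $i,j,s$ be distinct, and take $u=\chi_i$, $v=\chi_j$, $w=\chi_s$. Then $uv=vw=0$, so
$$(\chi_i*\chi_j)\chi_s=\chi_i(\chi_j*\chi_s).$$
The two sides are supported on the disjoint sets $S_s$ and $S_i$, so both are zero. Thus $\chi_i*\chi_j$
vanishes outside $S_i\cup S_j$, and we may write $\chi_i*\chi_j=a_{ij}\chi_i+a_{ji}\chi_j$.
Substituting this into (\ref{Product}) proves the lemma.\wbull
\medskip

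Identity (\ref{Cocycle}) says that $*$ is a Hochschild cocycle for the pointwise product. It is the usual
starting point in the theory of compatible associative products, see Odesskii and Sokolov \cite{OS}.

\section{Non-existence of symmetric tactical decompositions with more than four classes}

In this section we prove the structure theorem. No restriction on $q$ is needed.

\begin{theo}\label{Structure}
A symmetric partition of $PG(n,q)$, $n\geqslant 3$, is either trivial or is obtained from a trivial partition by
splitting its main class $X$ into two classes, each of which meets every line that meets $X$.
In particular, it has at most four classes.
\end{theo}

We need four lemmas. Let ${\cal P}$ be symmetric, and let ${\cal M}_i$ be the set of lines
that meet $S_i$.

\begin{lemma}\label{Nested}
If ${\cal M}_j\not\subseteq{\cal M}_i$, then all lines of ${\cal M}_i$ meet $S_j$ in the same positive
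number of points. In particular, the sets ${\cal M}_1,\ldots,{\cal M}_m$ are totally ordered by inclusion.
\end{lemma}
\bproof Applying (\ref{Quadratic}) to a line that meets $S_j$ but not $S_i$, we get $a_{ji}=0$.
Then (\ref{Quadratic}) gives $t_j(l)=a_{ij}$ for all $l\in{\cal M}_i$. Some line meets both classes,
so $a_{ij}>0$.\wbull
\medskip

The following fact is well known, and we include its short proof.

\begin{lemma}\label{Arcs}
Let $K$ be a non-empty set of points of $PG(n,q)$, $n\geqslant 3$, that meets every line in $0$ or $c$ points.
Then $K$ is a single point, the complement of a hyperplane, or the whole space.
\end{lemma}
\bproof If $c=1$, then $K$ is a point, and if $c=q+1$, then $K$ is the whole space. Let $2\leqslant c\leqslant q$.
A $k$-subspace that meets $K$ contains exactly $c_k:=1+(c-1)\theta_{k-1}$ points of $K$. Take a 3-subspace $\Sigma$ that
meets $K$, and a point of $\Sigma\setminus K$. As $c_3\ne c\,\theta_2$, some line of $\Sigma$ through this point
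misses $K$. The planes of $\Sigma$ on that line partition $K\cap\Sigma$, so $c_2$ divides $c_3=qc_2-(q-c)$.
Since $0\leqslant q-c<c_2$, we get $c=q$. Now the complement of $K$ meets every line in 1 or $q+1$ points,
so it is a hyperplane.\wbull
\medskip

Call two classes $S_i$, $S_j$ equivalent if ${\cal M}_i={\cal M}_j$. The union of all classes equivalent to a given one
will be called a {\it layer}. Every line that meets a layer meets each of its classes.

\begin{lemma}\label{Layers}
The layers form a trivial partition. Every layer other than its main class is a single class of ${\cal P}$.
\end{lemma}
\bproof By Lemma \ref{Nested}, we can number the layers $X_1,\ldots,X_s$ so that the sets of lines
meeting them increase strictly. Put $K_i:=X_1\cup\ldots\cup X_i$. A line meets $K_i$ if and only if it meets $X_i$.
By Lemma \ref{Nested}, all such lines have the same number of points in each class outside $K_i$, and hence the same
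number of points in $K_i$. By Lemma \ref{Arcs}, the chain $K_1\subset\ldots\subset K_s=PG(n,q)$ is a subchain of
$$\{P\}\ \subset\ PG(n,q)\setminus H\ \subset\ PG(n,q)$$
for some point $P$ and hyperplane $H$. The four possible subchains give the partitions (I)--(IV).

If $H$ is a layer, then it is the last one. So each class contained in $H$ meets every line that does not lie in $H$,
and is therefore equal to $H$.\wbull

\begin{lemma}\label{Two}
The main class $X$ of the partition into layers contains at most two classes of ${\cal P}$.
\end{lemma}
\bproof Let $K$ be the whole space in cases (I), (II), and the complement of $H$ in cases (III), (IV).
Let ${\cal M}$ be the set of lines that meet $X$, which is also the set of lines that meet $K$.
Every point of $K$ is on $\rho:=\theta_{n-1}$ lines of ${\cal M}$, and all these lines have the same
number $\kappa\in\{q,q+1\}$ of points in $K$. As $|K|=1+\rho(\kappa-1)<\rho\kappa$, we have
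$b:=|{\cal M}|=|K|\rho/\kappa<\rho^2$.

Let $S_i$, $S_j$ be distinct classes in $X$, and regard $t_i$, $t_j$ as random variables on ${\cal M}$
with the uniform distribution. Counting points and pairs of points, we find their covariance:
$$\frac{|S_i||S_j|}{b}-\frac{\rho|S_i|}{b}\cdot\frac{\rho|S_j|}{b}<0.$$
In particular, neither of them is constant. Both are positive on ${\cal M}$, so (\ref{Quadratic}) becomes
$$\frac{a_{ij}}{t_j(l)}+\frac{a_{ji}}{t_i(l)}=1,\qquad l\in{\cal M}.$$
If one of the two coefficients were zero, then $t_i$ or $t_j$ would be constant. Hence both are non-zero, and
$t_j$ is a strictly monotone function of $t_i$. Since the covariance is negative, it is strictly decreasing.

Suppose that $X$ contains three classes, say $S_1$, $S_2$, $S_3$. Choose $l,l'\in{\cal M}$ with $t_1(l)<t_1(l')$.
Then $t_2(l)>t_2(l')$ and $t_3(l)>t_3(l')$. This is impossible, because $t_3$ is a decreasing function of $t_2$.\wbull
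\medskip

Theorem \ref{Structure} follows from Lemmas \ref{Layers} and \ref{Two}.

\section{The conjecture of Cameron and Liebler}

It remains to decide when the main class can be split. Fix a trivial partition with main class $X$.
We call a subspace {\it ordinary} if it does not contain $P$ and is not contained in $H$. Here and below,
conditions on $P$ or $H$ are to be ignored when $P$ or $H$ does not occur in the partition.

\begin{theo}\label{Classification}
A non-trivial partition of the points of $PG(n,q)$, $n\geqslant 3$, is symmetric if and only if $q=r^2$ is odd and
the partition is obtained from a trivial one by splitting the main class into two sets $S$ and $S'$, where
the numbers $|l\cap S|$ are as follows:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
case & ordinary lines $l$ & lines $l$ through $P$\\
\hline
{\rm (I)} & $(r-1)^2/2$ \ or \ $(q+1)/2$ & \\
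{\rm (II)} & $(r-1)^2/2$ \ or \ $(q+1)/2$ & $(q-r)/2$\\
{\rm (III)} & $(q-r)/2$ \ or \ $(q+r)/2$ & \\
{\rm (IV)} & $(q-r)/2$ \ or \ $(q+r)/2$ & $(q-1)/2$
\end{tabular}
\end{center}
\end{theo}

In cases (I) and (III), the set $S$ is a two-intersection set of a projective or an affine space, and the restrictions on
the parameters of such sets are due to Tallini Scafati \cite{TS1,TS2}. We give one proof for all four cases.

A partition described by the table has no more line types than classes, so it is symmetric by Lemma \ref{Equivalent}.
Conversely, let ${\cal P}$ be symmetric and non-trivial, and write $X=S\cup S'$ as in Theorem \ref{Structure}.
Every class other than $\{P\}$ is met by a line that misses $P$. So, by Lemma \ref{Nested}, all lines through $P$
have the same type.

As in \cite{CL}, we pass to dimension 3. Choose a 3-subspace $\Sigma$ that contains $P$ and is not contained in $H$.
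It contains an ordinary line, so it meets all $m$ classes. The lines of $\Sigma$ have at most $m$ types, and hence exactly $m$.
Thus ${\cal P}$ induces a symmetric partition of $\Sigma$, and every type of line occurs in $\Sigma$.
From now on all subspaces are taken in $\Sigma$.

The lines through $P$ have a single type, and therefore so do the planes through $P$. The lines in $H$ have a single type,
and there is only one plane in $H$. By Lemma \ref{Equivalent}, there remain exactly two types of ordinary lines and exactly
two types of ordinary planes. Put
$$\tau(U):=|U\cap X|,\qquad \sigma(U):=|U\cap S|-|U\cap S'|.$$
For an ordinary $k$-subspace $U$, we have $\tau(U)=\theta_k$ in cases (I), (II) and $\tau(U)=q^k$ in cases (III), (IV).
Its type is thus determined by $\sigma(U)$. For the classes $S$ and $S'$, Eq. (\ref{Quadratic}) takes the form
$\tau^2-\sigma^2=\theta_{k-1}(A\tau-2e\sigma)$ with real constants $A$ and $e$. That is,
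\begin{equation}\label{Conic}
\bigl(\sigma(U)-e\,\theta_{k-1}\bigr)^2=\tau(U)^2-A\,\theta_{k-1}\tau(U)+e^2\theta_{k-1}^2
\end{equation}
for every $k$-subspace $U$. Hence $\sigma$ takes two values $e\pm d$ on ordinary lines and two values $(q+1)e\pm\delta$
on ordinary planes, where $d,\delta>0$. As $\sigma\equiv\tau\pmod 2$, the numbers $e$, $d$ and $\delta$ are integers.
Since every ordinary line meets both $S$ and $S'$,
\begin{equation}\label{Blocking}
|e|+d\leqslant q-1\ \text{ in cases (I), (II)},\qquad |e|+d\leqslant q-2\ \text{ in cases (III), (IV)}.
\end{equation}
We write $\theta:=\theta_2$ and $\gamma:=\sigma(\Sigma)-e\theta$.

\begin{lemma}\label{Divisibility}
Put $\alpha:=q/d$ and $\beta:=\delta/d$.

\quad $(1)$ The numbers $\alpha$ and $\beta$ are integers, $\alpha>1$, and $\alpha+\beta\equiv q+1\pmod 2$.

\quad $(2)$ The number $\beta$ divides $q$. In case {\rm (I)}, $\delta$ divides $\gamma$.
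\end{lemma}
\bproof Let $\pi$ be an ordinary plane with $\sigma(\pi)=(q+1)e+\delta$, and let $Q\in\pi\cap X$. The $q+1$ lines $l$ of $\pi$
through $Q$ are ordinary, and $\sum_l\sigma(l)=\sigma(\pi)+q\sigma(Q)$. Hence $(\delta+q\sigma(Q))/d$ is a sum of $q+1$
terms $\pm1$. The plane $\pi$ meets both $S$ and $S'$, so $\beta+\alpha$ and $\beta-\alpha$ are integers congruent to
$q+1$ modulo 2. Also $d<q$ by (\ref{Blocking}). This proves (1).

Let $l$ be an ordinary line. Summing over the $q+1$ planes $\pi$ on $l$, we have
\begin{equation}\label{Planes}
\sum_{\pi}\sigma(\pi)=\sigma(\Sigma)+q\sigma(l).
\end{equation}
These planes are ordinary, except for the one through $P$, whose type does not depend on $l$. So, modulo $2\delta$, the
left-hand side does not depend on $l$. Comparing the two types of ordinary lines, we see that $2\delta$ divides $2qd$,
that is, $\beta$ divides $q$. In case (I) all planes are ordinary, and (\ref{Planes}) gives
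$(q+1)^2e\equiv\sigma(\Sigma)+qe\pmod\delta$. As $(q+1)^2-q=\theta$, this says that $\delta$ divides $\gamma$.\wbull
\medskip

In particular, $d$, $\delta$, $\alpha$ and $\beta$ are powers of $p$. Next we apply (\ref{Conic}) to an ordinary line and an ordinary
plane, and eliminate $A$. This gives
\begin{align}
\delta^2&=\theta(d^2-q)+qe^2 &&\text{in cases (I), (II)},\label{Proj}\\
\delta^2&=(q+1)(e^2+qd^2)-q^3 &&\text{in cases (III), (IV)}.\label{Aff}
\end{align}

\begin{lemma}\label{CaseI}
In case {\rm (I)} we have $d^2=e^2=\delta=q$.
\end{lemma}
\bproof Apply (\ref{Conic}) to $\Sigma$. Eliminating $A$ as above, and then $e^2$ by (\ref{Proj}), we obtain
\begin{equation}\label{Solid}
\gamma^2=\theta(\delta^2-qd^2)+q^3=\theta\delta^2-qd^2(\theta-\alpha^2).
\end{equation}
Since $\delta$ divides $\gamma$, the number $\beta^2$ divides $q(\theta-\alpha^2)$. As $\alpha>1$, the second factor
is prime to $p$. Thus $\beta^2$ divides $q$.

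If $\beta=1$, then (\ref{Solid}) reads $\gamma^2=q^3-(q^3-1)d^2$, so $d=\delta=1$. Then (\ref{Proj}) gives $|e|=q$,
contrary to (\ref{Blocking}). Hence $\beta>1$. Write (\ref{Proj}) as
$$d^2(\theta-\beta^2)=q(\theta-e^2).$$
The factor $\theta-\beta^2$ is prime to $p$, so $q$ divides $d^2$. Further, $\theta-\beta^2\geqslant\theta-q>\theta/2$,
so $d^2<2q$. Therefore $d^2=q$ and $e^2=\beta^2$. Now (\ref{Solid}) becomes $\gamma^2=q^3-q\theta(q-\beta^2)$.
As $q\theta>q^3$, this forces $\beta^2=q$, and the lemma follows.\wbull

\begin{lemma}\label{Others}
In cases {\rm (II)}, {\rm (III)} and {\rm (IV)} we have $d^2=\delta=q$. Moreover, $e^2=q$ in case {\rm (II)},
$e=0$ in cases {\rm (III)} and {\rm (IV)}, and $\sigma(l)=e$ for every line $l$ through $P$.
\end{lemma}
\bproof In case (II), put $g:=\sigma(l)-e$, where $l$ is a line through $P$. Since $\tau(l)=q$, Eq. (\ref{Conic}) gives
$g^2=q^2-Aq+e^2$, while for an ordinary line it gives $d^2=(q+1)^2-A(q+1)+e^2$. Eliminating $A$ and using (\ref{Proj}), we get
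\begin{equation}\label{Point}
e^2=(q+1)(q+g^2)-qd^2,\qquad \delta^2=(q+1)(d^2+qg^2)-q.
\end{equation}
By (\ref{Aff}) and (\ref{Point}), we have $\delta^2\equiv 1\pmod{q+1}$ in all three cases. The multiplicative order of $p$
modulo $q+1=p^h+1$ divides $2h$ and exceeds $h$, so it equals $2h$. Hence $\delta$ is a power of $q$.
Since $\delta=d\beta<q^2$, we have $\delta\in\{1,q\}$.

Suppose that $\delta=1$, so that $d=1$. In case (II), Eq. (\ref{Point}) gives $g=0$ and $|e|=q$. In cases (III) and (IV),
Eq. (\ref{Aff}) gives $|e|=q-1$. Both contradict (\ref{Blocking}). Thus $\delta=q$.

In case (II), Eq. (\ref{Point}) now gives $d^2+qg^2=q$, so $g=0$ and $d^2=e^2=q$.

In cases (III) and (IV), Eq. (\ref{Aff}) gives $e^2=q(q-d^2)$. So $d^2\leqslant q$, and $q=p^sd^2$ with $s\geqslant 0$.
Then $e^2=d^4p^s(p^s-1)$. The product of two consecutive positive integers is not a square, so $s=0$, that is, $d^2=q$ and $e=0$.
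Applying (\ref{Conic}) to an ordinary line, we get $A=q-1$. In case (IV), a line $l$ through $P$ has $\tau(l)=q-1$, and
(\ref{Conic}) gives $\sigma(l)=0$.\wbull
\medskip

By Lemmas \ref{CaseI} and \ref{Others}, in every case $q=r^2$ with $r=d=\alpha=\beta$. Lemma \ref{Divisibility}(1)
then shows that $q$ is odd. In cases (I) and (II) we interchange $S$ and $S'$, if necessary, so that $e=-r$.
The formula $|l\cap S|=(\tau(l)+\sigma(l))/2$ now gives the table, and Theorem \ref{Classification} is proved.

\begin{theo}\label{Conjecture}
$(1)$ If $q$ is not an odd square, then every symmetric tactical decomposition of $PG(n,q)$, $n\geqslant 3$,
is trivial. In particular, the conjecture of Cameron and Liebler is true for these $q$.

$(2)$ Let $q=r^2$ be odd. The conjecture holds in $PG(n,q)$ for all $n\geqslant 3$ if and only if
$PG(3,q)$ has no set of points meeting every line in $(r-1)^2/2$ or $(q+1)/2$ points, and
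$AG(3,q)$ has no set of points meeting every line in $(q-r)/2$ or $(q+r)/2$ points.
\end{theo}
\bproof The trivial partitions satisfy the conjecture, so (1) follows from Theorem \ref{Classification}.
The non-trivial partitions in cases (II) and (IV) have the class $\{P\}$, so they satisfy it as well.
Those in cases (I) and (III) violate it. Indeed, none of their classes is a single point, no class is a hyperplane in case (I),
and there are three classes in case (III). Finally, a partition as in case (I) or (III) induces one of the same kind
on any 3-subspace not contained in $H$.\wbull

\section{Symmetric tactical decompositions for odd squares $q$}

By \cite{DDMR}, non-trivial decompositions exist when $q$ is a power of $9$. We show that this is not a peculiarity
of characteristic 3. The idea of using quartic characters of the field of order $q^3$ is taken from
\cite{DDMR,FMX}. In our proof a divisibility argument takes the place of an evaluation of the character sums.

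\begin{theo}\label{Examples}
Let $q=p^h$, where $p\equiv 3\pmod 4$ and $h$ is even. Then $PG(3,q)$ has a symmetric tactical decomposition
with four classes.
\end{theo}

Let $F$ be the field of order $q^3$, and let $\nu$ be a valuation of the field of algebraic numbers with $\nu(p)=1$.
Let $\omega$ be a Teichm\"uller character of $F^*$ with respect to $\nu$, and let $G(\eta)$ denote the Gauss sum of a
character $\eta$ of $F^*$. Stickelberger's theorem \cite[Chapter 11]{BEW} states that, if $q^3-1$ does not divide $a$, then
\begin{equation}\label{Stickelberger}
\nu\bigl(G(\omega^{-a})\bigr)=\sum_{j=0}^{h-1}s_j(a),\qquad\text{where }\
s_j(a):=\sum_{i=0}^{2}\Bigl\langle\frac{p^jq^ia}{q^3-1}\Bigr\rangle
\end{equation}
and $\langle\,\cdot\,\rangle$ is the fractional part.

\begin{lemma}\label{CharacterSum}
Let $q$ be as in Theorem $\ref{Examples}$, and let $\psi$ be a character of $F^*$ of order $4$, extended by $\psi(0)=0$.
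Then, for every $z\in F^*$,
$$\nu\Bigl(\sum_{t\in{\mathbb F}_q}\psi(1-tz)\Bigr)\geqslant h/2.$$
\end{lemma}
\bproof For a character $\eta$ of $F^*$, put $J(\eta):=\sum_{w\in F^*}\eta(w)\psi(1-w)$. For the trivial character
this sum is $-1$. By Fourier inversion on $F^*$,
$$\sum_{t\in{\mathbb F}_q}\psi(1-tz)=\frac{1}{\theta_2}\Bigl(q^2+q+\sum_{\eta}J(\eta)\,\eta(z)^{-1}\Bigr),$$
where $\eta$ runs over the non-trivial characters that are trivial on ${\mathbb F}_q^*$. It suffices to show
that $\nu(J(\eta))\geqslant h/2$ for each of them.

The index $\theta_2$ of ${\mathbb F}_q^*$ in $F^*$ is odd, so $\psi$ is non-trivial on ${\mathbb F}_q^*$.
Hence $\eta\psi$ is non-trivial, and $J(\eta)=G(\eta)G(\psi)/G(\eta\psi)$. Write $\eta=\omega^{-a}$ and $\psi=\omega^{-c}$.
By (\ref{Stickelberger}),
$$\nu(J(\eta))=\sum_{j=0}^{h-1}\bigl(s_j(a)+s_j(c)-s_j(a+c)\bigr),$$
and every term of this sum is a non-negative integer. Since $q-1$ divides $a$ and $s_j(a)\equiv p^ja/(q-1)\pmod 1$,
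the positive number $s_j(a)$ is an integer. Since $p\equiv 3$ and $q\equiv 1\pmod 4$, we have $s_j(c)=9/4$ for exactly half of
the indices $j$. For these $j$, the corresponding term exceeds $1+9/4-3>0$, so it is at least 1.\wbull
\medskip

\noindent{\bf Proof of Theorem \ref{Examples}.} Identify $F$ with the affine space $PG(3,q)\setminus H$, and let $P$ be the point $0$.
Put $r:=\sqrt q$ and
$$\sigma(x):=\tfrac12\bigl((1+\sqrt{-1})\,\psi(x)+(1-\sqrt{-1})\,\overline{\psi}(x)\bigr).$$
Then $\sigma(0)=0$, and $\sigma(x)=\pm1$ for $x\ne 0$. Let $S$ and $S'$ be the sets on which $\sigma$ equals $1$ and $-1$.
For an affine line $l$, let $\sigma(l)$ be the sum of $\sigma$ over $l$.

As $\psi$ is non-trivial on ${\mathbb F}_q^*$, we have $\sigma(l)=0$ for every line $l$ through $P$. In particular,
$\sum_{x\in F}\sigma(x)=0$. Any other affine line has the form $l=\{x(1-tz):t\in{\mathbb F}_q\}$ with $x,z\in F^*$.
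By Lemma \ref{CharacterSum}, applied to $\psi$ and $\overline{\psi}$, the integer $\sigma(l)$ is divisible by $r$.
It is odd, being a sum of $q$ terms $\pm1$, so $\sigma(l)^2\geqslant q$. There are $(q+1)(q^3-1)$ such lines.
On the other hand, summing over all affine lines, we obtain
$$\sum_l\sigma(l)^2=(\theta_2-1)\sum_{x\in F}\sigma(x)^2+\Bigl(\sum_{x\in F}\sigma(x)\Bigr)^2=q(q+1)(q^3-1).$$
Hence $\sigma(l)=\pm r$ for every affine line that misses $P$. The partition into $\{P\}$, $H$, $S$ and $S'$
is therefore as in case (IV) of Theorem \ref{Classification}.\wbull
\medskip

We end with three remarks.

Let $q$ not be an odd square, and let a subgroup of ${\rm P\Gamma L}(n+1,q)$, $n\geqslant 3$, have equally many orbits on
points and on lines. By Theorem \ref{Conjecture}, its point orbits form one of the partitions (I)--(IV). In particular, the group is
line-transitive if it is irreducible. For these $q$ we thus obtain this result of \cite{BP} without the classification of finite simple groups.
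\medskip

By Lemma \ref{Equivalent}, our theorems also apply to the symmetric tactical decompositions of the design of points and
$k$-subspaces of $PG(n,q)$, for every $k$ with $1\leqslant k\leqslant n-2$. The value $k=n-1$ has to be excluded, as the partition
into single points shows.
\medskip

We do not know whether the sets in Theorem \ref{Conjecture}(2) exist for any $q$, nor whether case (IV) of
Theorem \ref{Classification} occurs when $p\equiv 1\pmod 4$.

\end{document}
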